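\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Normal generation on homogeneous spaces]{Normal Generation on Homogeneous Spaces in Prime Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Let $G$ be a semisimple algebraic group over an algebraically closed field $k$ of characteristic $p>0$. The stabilizer of a point in a projective homogeneous $G$-space $X$ contains a Borel subgroup, but it need not be reduced. Such subgroup schemes were classified by Wenzel \cite{Wen} and by Haboush and Lauritzen \cite{HL}, under mild restrictions on $p$ which we recall in \S\ref{prelim} and keep throughout. The space $X$ is then described by attaching a label $n_\alpha\in\N\cup\{\infty\}$ to every simple root $\alpha$. When all finite labels are equal, $X$ is a flag variety.

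The main theorem of Lauritzen's paper \cite{La} says that an ample line bundle $L$ on $X$ is very ample. On a flag variety more is true \cite{And}\cite{RR}: $L$ is \emph{normally generated} \cite{Mum}, meaning that $\HH^0(X,L)^{\otimes m}\to\HH^0(X,L^m)$ is onto for every $m\geq1$. The introduction of \cite{La} records as an open question whether this holds on every $X$. Since then Maccan \cite{Mac} has removed the restrictions on $p$ from the classification, and Brion, Maccan and Srimathy \cite{BMS} have constructed, over arbitrary fields, the embeddings into products on which Lauritzen's proof rests. The question about normal generation seems to have remained open.

In \S\ref{klein} we answer it in the negative, in every characteristic. The examples are $\PP^1$-bundles over the Grassmannian of lines in $\PP^3$. They show that no fixed power of an ample line bundle is always normally generated, even in dimension five.

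Our main object is to determine the spaces on which ``very ample'' in Lauritzen's theorem can be replaced by ``normally generated''. For $G$ simple and $p\geq7$ the answer, proved in \S\ref{main}, is the following.

\begin{quote}\em
All ample line bundles on $X$ are normally generated if and only if either all finite labels are equal, or there is a simple root $\alpha$ such that the other finite labels are equal and larger than $n_\alpha$, and $\alpha$ is an end node of $A_l$ or the short end node of $C_l$.
\end{quote}

\noindent
Thus outside types $A$ and $C$ the property characterizes flag varieties. The same criterion is valid in smaller characteristic if no two labels differ by exactly one. For $p=5$ it is also valid without that proviso, except possibly in types $C_l$ ($l\geq3$), $F_4$ and $G_2$, which we leave undecided. For $p=2,3$ it is false without the proviso (Example \ref{small}), and we do not classify the additional spaces. In all characteristics considered, the criterion is equivalent to the surjectivity of multiplication for every pair of effective line bundles.

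The proof restricts sections to the non-reduced fibers of a projection of $X$. These fibers lie between Frobenius neighborhoods of two Schubert varieties. In \S\ref{nbhd} we show that such neighborhoods carry sections with weights outside the expected polytope, and that this does not happen for small line bundles. For one family of cases we use the Frobenius direct images of line bundles on quadrics, computed by Langer \cite{Lan} and Achinger \cite{Ach}.

\tableofcontents

\section{Preliminaries}\label{prelim}

We take $G$ simply connected. As in \cite{La}, we require $p\neq2$ in the presence of a double bond in the Dynkin diagram, and $p\neq2,3$ in the presence of a triple bond. Fix a maximal torus and a Borel subgroup $T\subseteq B$. The roots of $B$ are the positive roots $R^+$. The set $S$ of simple roots is identified with the Dynkin diagram and numbered as in Bourbaki. We write $\omega_\alpha$ for the fundamental weights, $U_\gamma$ for the root subgroups, and $f_\gamma^{(i)}$, $i\geq0$, for the divided power basis of $\Dist(U_{-\gamma})$. The coefficient of $\beta\in S$ in the expansion of a weight $\nu$ in simple roots is $\hgt_\beta\nu$. For dominant $\lambda$, let $\Pi(\lambda)$ be the convex hull of the Weyl group orbit of $\lambda$.

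Throughout, $q=p^r$ with $r\geq1$, and $F$ is the $q$-th power Frobenius endomorphism of a $k$-variety defined over $\mathbb F_p$. Its kernel on $G$ is $G_r$.

\subsection{Labels}\label{labels}

Let $P(\alpha)\supseteq B$ be the maximal reduced parabolic subgroup not containing $U_{-\alpha}$. For $n:S\to\N\cup\{\infty\}$ put
$$
\tilde P(n)=\bigcap_{\alpha\in S}G_{n_\alpha}P(\alpha),\qquad X(n)=G/\tilde P(n),
$$
where $G_0=1$ and $G_\infty=G$. Every subgroup scheme containing $B$ is $\tilde P(n)$ for a unique $n$, and $n_\alpha$ is the height of $\tilde P(n)\cap U_{-\alpha}$ (\cite{Wen}, \cite{HL}; see \cite{La}, \S3.1). The space $X(n)$ is the product of the spaces attached to the connected components of $S$. Adding a constant to all labels does not change the variety. Base points are denoted by $o$.

A connected diagram $K$ with a node $\alpha$ is called \emph{linear} if $(K,\alpha)$ is $(A_l,\alpha_1)$, $(A_l,\alpha_l)$ or $(C_l,\alpha_1)$, where $C_2$ is allowed. If $(S,\alpha)$ is linear, then $G/P(\alpha)$ is a projective space and $\omega_\alpha$ gives $\OO(1)$.

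\subsection{Line bundles}\label{bundles}

The line bundles on $X=X(n)$ are the $L(\chi)$ with
$$
\chi=\sum_{n_\alpha<\infty}a_\alpha p^{n_\alpha}\omega_\alpha,\qquad a_\alpha\in\Z .
$$
Such a bundle is effective if and only if all $a_\alpha\geq0$, and ample if and only if all $a_\alpha>0$ (\cite{La}, \S4). Its sections are the functions $s\in k[G]$ with $s(gh)=\chi(h)s(g)$ for $h\in\tilde P(n)$. We say that $s$ has \emph{weight} $\nu$ if $s(tg)=\nu(t)s(g)$ for $t\in T$, and use the same convention on $T$-stable subschemes. The weights of sections on $X$ lie in $\Pi(\chi)$.

The space $\HH^0(X,L(\chi))$ is unchanged if the labels $n_\alpha$ with $a_\alpha=0$ are replaced by $\infty$. Indeed, the stabilizer of a line $ks$ under right translation contains $\tilde P(n)$ and the corresponding $U_{-\alpha}$, so \S\ref{labels} applies to it.

We shall study two properties of $X$.
\begin{itemize}
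\item[(a)] Every ample line bundle on $X$ is normally generated.
\item[(b)] The map $\HH^0(X,L)\otimes\HH^0(X,M)\to\HH^0(X,L\otimes M)$ is onto for all effective line bundles $L$ and $M$.
\end{itemize}
Clearly (b) implies (a). Property (b) says that the ring $C(X)=\bigoplus_\chi\HH^0(X,L(\chi))$ is generated by its components of degree $p^{n_\alpha}\omega_\alpha$. Flag varieties satisfy (b) by \cite{RR}. By the K\"unneth formula, a product satisfies (a), respectively (b), if and only if its factors do.

\subsection{Frobenius neighborhoods}

Let $W$ be a smooth connected closed subvariety of a smooth variety $Y$. The $q$-th powers of the local equations of $W$ define a subscheme $W^{[q]}\subseteq Y$. It is an irreducible local complete intersection. Hence sections of a line bundle on $W^{[q]}$ extend across closed subsets of codimension at least two, and are determined by their germ at a point. If $W\subseteq Y$ is defined over $\mathbb F_p$, then $W^{[q]}=F^{-1}(W)$. In particular, for reduced parabolic subgroups $P,Q\supseteq B$ and $W=Q\cdot o\subseteq G/P$, we have $W^{[q]}=G_rQ\cdot o$.

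\section{A projective bundle over the Klein quadric}\label{klein}

This section is elementary and is not needed for the proof of the classification. Like \cite{La}, \S2, it treats a homogeneous space through its equations.

\subsection{Construction}

Let $Y$ be the Grassmannian of planes in $k^4$, with its universal sequence $0\to\cS\to\OO^4\to\cQ\to0$. It is a quadric of dimension four, so $\HH^i(Y,\OO(t))=0$ for $0<i<4$ and all $t$. Let $\PP^3$ parametrize linear forms on $k^4$, and put
$$
X=\{(E,\xi)\in Y\times\PP^3\mid \xi\text{ vanishes on }F(E)\}.
$$
This $\PP^1$-bundle over $Y$ is the space $X(\infty,0,r)$ for $\SL_4$. Its ample line bundles are the $\OO_X(a,b)$ with $a,b\geq1$. As $X$ is the zero scheme of a regular section of $F^*\cS^*\boxtimes\OO(1)$, there is a Koszul resolution
\begin{equation}\label{koszul}
0\to\OO(-q,-2)\to F^*\cS\boxtimes\OO(-1)\to\cI_X\to0 .
\end{equation}
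Put $E_a=\HH^1(Y,(F^*\cS)(a))$. For $a,b\geq1$ the bundle $\OO(a-q,b-2)$ has no $\HH^1$ or $\HH^2$, and $\OO(a,b)$ has no $\HH^1$. So we get an exact sequence
\begin{equation}\label{coker}
\HH^0(Y\times\PP^3,\OO(a,b))\to\HH^0(X,\OO_X(a,b))\to E_a\otimes\HH^0(\PP^3,\OO(b-1))\to0 .
\end{equation}

\subsection{Cohomology}

The next lemma can also be extracted from \cite{Ach}.

\begin{lem}\label{Ea}
We have $E_a=0$ if $a<q-q/p$ or $a>2q+q/p-4$. We have $E_a\neq0$ if $q-1\leq a\leq2q-3$.
\end{lem}

\begin{proof}
For $j\geq0$ and $t<0$, the bundle $(\Sym^j\cS^*)(t)$ has no $\HH^0$ or $\HH^1$. Indeed, its cohomology is that of a line bundle on the variety of flags $V_1\subset V_2\subset k^4$, which has degree $t$ on the planes obtained by fixing $V_1$.

We have $(F^*\cS)(a)\cong(F^*\cS^*)(a-q)$ and $F^*\cS^*\subseteq\Sym^q\cS^*$. By Steinberg's tensor product theorem, the quotient of $\Sym^q(k^2)$ by the span of the $q$-th powers has composition factors of highest weights $(q-p^i,p^i)$, $0\leq i<r$. The bundle associated with such a factor embeds in $(\Sym^{q-2p^i}\cS^*)(p^i)$. This gives $E_a=0$ when $a-q+q/p<0$.

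The pullbacks by $F$ of the universal sequence and of its dual give
$$
E_a\cong\HH^2((F^*\cQ^*)(a-q))\cong\HH^2((F^*\cQ)(a-2q))\cong\HH^3((F^*\cS)(a-2q)).
$$
By Serre duality the last group is dual to $E_{3q-4-a}$. This proves the second vanishing.

Represent a point of $Y$ by a basis $u,v$ of the plane, and let $Z\subseteq Y$ be given by $u_4^q=v_4^q=0$. The Koszul resolution of $Z$ identifies $E_a$ with the cokernel of $\HH^0(Y,\OO(a))\to\HH^0(Z,\OO(a))$. The monomial $(u_4v_4)^{q-1}$ spans the top degree of $k[u_4,v_4]/(u_4^q,v_4^q)$, so a change of basis multiplies it by $\det^{q-1}$. Hence for $a\geq q-1$,
$$
(u_4v_4)^{q-1}(u_1v_2-u_2v_1)^{a-q+1}
$$
is a nonzero section of $\OO_Z(a)$. It has degree $2q-2$ under scaling of the fourth coordinate, whereas sections on $Y$ have degree at most $a$. So it does not extend to $Y$ when $a\leq2q-3$.
\end{proof}

\begin{prop}\label{example}
Let $a,b\geq1$. The very ample line bundle $L=\OO_X(a,b)$ is not normally generated if $a<q-q/p$. It is normally generated if $2a>2q+q/p-4$. In particular, for $q=p$ it is normally generated if and only if $a\geq p-1$.
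\end{prop}

\begin{proof}
Ample line bundles on $Y\times\PP^3$ are normally generated. If $a<q-q/p$, then by \eqref{coker} all sections of $L$, and hence all their products, extend to $Y\times\PP^3$. One of the $q-1$ consecutive integers $q-1,\dots,2q-3$ is a multiple $ma$ of $a$. Then $E_{ma}\neq0$, so $L^m$ has a section which does not extend. If $2a>2q+q/p-4$, then all sections of $L^m$ extend for every $m\geq2$.
\end{proof}

Thus for $q\geq3$ the bundle $\OO_X(1,1)$ is not normally generated, and neither is any positive power with exponent less than $q-q/p$.

\section{Sections on Frobenius neighborhoods}\label{nbhd}

\subsection{Triples}

For $J\subseteq S$ let $P_J=\bigcap_{\alpha\in J}P(\alpha)$, and let $G(J)$ be the semisimple group generated by the $U_{\pm\alpha}$, $\alpha\in J$. A \emph{triple} $(K,J,\beta)$ consists of a connected subdiagram $K\subseteq S$, a nonempty subset $J\subseteq K$, and a node $\beta\in K\setminus J$. It gives three flag varieties inside $G/P_J$:
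$$
Y=G(K)\cdot o\ \supseteq\ W=G(K\setminus\beta)\cdot o\ \supseteq\ W_0=G(J)\cdot o .
$$
The neighborhoods $W^{[q]}\supseteq W_0^{[q]}$ are formed in $Y$. In studying one triple we may and do assume $K=S$. The letters $\lambda,\mu$ in $L(\lambda),L(\mu)$ then denote elements of $\sum_{\alpha\in J}\N\omega_\alpha$.

We call the triple \emph{deficient} if some $L(\mu)$ has a section on $W^{[q]}$ whose restriction to $W_0^{[q]}$ does not extend to $Y$. We call it \emph{obstructed} if, for some ample $L(\lambda)$ and some $m\geq1$, there is a section of $L(m\lambda)$ on $W^{[q]}$ whose restriction to $W_0^{[q]}$ is not in the image of $\HH^0(W_0^{[q]},L(\lambda))^{\otimes m}$.

Both properties will be detected by weights. A section of $L(\mu)$ on $W^{[q]}$ is \emph{outer} if it has a weight outside $\Pi(\mu)$ and its restriction to $W_0^{[q]}$ is nonzero. We say that $\lambda$ is \emph{tame} if all weights of sections of $L(\lambda)$ on $W_0^{[q]}$ lie in $\Pi(\lambda)$. If an outer section exists, the triple is deficient. If $L(m\lambda)$ has an outer section, with $L(\lambda)$ ample and $\lambda$ tame, the triple is obstructed.

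\subsection{Outer sections}

The big cell of $Y$ is the product of the $U_{-\gamma}$ over the positive roots $\gamma$ whose support meets $J$. Its coordinate $x_\gamma$ has weight $-\gamma$. On the big cell, $W$ is defined by the $x_\gamma$ with $\hgt_\beta\gamma>0$. Let $\kappa$ be the sum of these last roots, and put
$$
\kappa_J=\sum_{\alpha\in J}\pair{\kappa}{\alpha}\omega_\alpha,\qquad d(\mu)=\hgt_\beta(\mu-w_0\mu),
$$
where $w_0$ is the longest element of the Weyl group.

\begin{lem}\label{outer}
If $\mu-\kappa_J$ is dominant and $d(\mu)<\hgt_\beta\kappa$, then $L((q-1)\mu)$ has an outer section.
\end{lem}

\begin{proof}
Let $N$ be the codimension of $W$. The ideal $\mathcal N=\cI_W^{N(q-1)}\OO_{W^{[q]}}$ is locally generated by the product of the $(q-1)$-st powers of $N$ equations of $W$. It is therefore a $P(\beta)$-linearized line bundle on $W$. Looking at the generator at $o$, we see that $\mathcal N\otimes L((q-1)\mu)$ is the line bundle on $W$ given by the character $\chi=(q-1)(\mu-\kappa)$. Since $\pair{\chi}{\alpha}\geq0$ for $\alpha\in J$, it is globally generated. So it has a section of weight $\chi$ which generates it at $o$. As a section of $L((q-1)\mu)$ on $W^{[q]}$, this is nonzero on $o^{[q]}\subseteq W_0^{[q]}$. Finally, every $\nu\in\Pi(\mu)$ satisfies $\hgt_\beta(\mu-\nu)\leq d(\mu)$. Hence $\mu-\kappa\notin\Pi(\mu)$.
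\end{proof}

\subsection{Tame weights}

The next argument is modeled on the classical presentation of finite dimensional highest weight modules (\cite{Hum}, \S21.4). Here the $\SL_2$-symmetry of the weights is available only in a bounded range, and the point is to stay within that range.

\begin{lem}\label{tame}
Suppose that $\pair{\lambda}{\gamma}<q$ for all roots $\gamma$ of $G(J)$. Let $c,e\geq0$ satisfy the following for every $\delta\in S\setminus J$.
\begin{itemize}
\item[(i)] $\pair{\nu}{\delta}\leq c$ for all $\nu\in\Pi(\lambda)$.
\item[(ii)] The algebra generated by the $f_\gamma^{(i)}$ with $\gamma\in R^+\setminus\{\delta\}$ and $i<q$ is generated by those among them with $\pair{\gamma}{\delta}\leq e$.
\end{itemize}
If $c+eq/p<q$, then $\lambda$ is tame.
\end{lem}

\begin{proof}
The dual space $M=\HH^0(W_0^{[q]},L(\lambda))^*$ is a module for $G_rG(J)T$. Its weights are the weights of sections in the sense of \S\ref{bundles}. Let $v\in M$ be evaluation at $o$, a vector of weight $\lambda$.

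A section is determined by its Taylor expansion at $o$. Hence $M$ is spanned by the vectors obtained from $\Dist(G(J))v$ by applying products of elements $f_\gamma^{(i)}$ with $i<q$. Now $\Dist(G(J))v$ is a quotient of a Weyl module for $G(J)$. By the first hypothesis, the $f_\gamma^{(i)}$ of $G(J)$ with $i\geq q$ act on it as zero. So $M$ is generated from $v$ by the $f_\gamma^{(i)}$ with $\gamma\in R^+$ and $i<q$. In particular all weights of $M$ are $\leq\lambda$, and the dominant ones lie in $\Pi(\lambda)$.

Let $h=\sum_{\alpha\in S}\hgt_\alpha$. Suppose that $M$ has a weight $\nu\notin\Pi(\lambda)$, and choose it with $h(\nu)$ maximal. There is a $\delta\in S$ with $\pair{\nu}{\delta}<0$. Then $h(s_\delta\nu)>h(\nu)$, so $s_\delta\nu$ is not a weight of $M$. Since $M$ is a $G(J)$-module, $\delta\notin J$.

Thus $f_\delta^{(i)}v=0$ for $i>0$. Write monomials with $f_\delta^{(i)}$ on the right, and recall that $f_\gamma^{(i)}$ is a scalar multiple of a product of elements $f_\gamma^{(p^j)}$ with $p^j\leq i$. By (ii), every weight $\eta\neq\lambda$ of $M$ has the form
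\begin{equation}\label{step}
\eta=\eta'-p^j\gamma,\qquad j<r,\quad\gamma\in R^+\setminus\{\delta\},\quad\pair{\gamma}{\delta}\leq e,
\end{equation}
where $\eta'$ is a weight of $M$.

By a \emph{string} we mean the set of weights of $M$ in one coset of $\Z\delta$. The linear form
$$
\bar h(\eta)=\tfrac12\bigl(h(\eta)+h(s_\delta\eta)\bigr)=h(\eta)-\tfrac12\pair{\eta}{\delta}
$$
is constant on strings and positive on $R^+\setminus\{\delta\}$. We claim that every string $\Sigma$ with $\bar h(\Sigma)>h(\nu)$ lies in $\Pi(\lambda)$. This is a contradiction, since $\bar h(\nu)>h(\nu)$.

We use descending induction on $\bar h(\Sigma)$. Let $\eta\in\Sigma$. If $\pair{\eta}{\delta}\geq0$, then $h(\eta)\geq\bar h(\eta)>h(\nu)$. So $\eta\in\Pi(\lambda)$ and $\pair{\eta}{\delta}\leq c<q$. If $\pair{\eta}{\delta}<0$, write $\eta$ as in \eqref{step}. Then $\bar h(\eta')>\bar h(\eta)$, so $\eta'\in\Pi(\lambda)$ by induction, and $\pair{\eta}{\delta}\geq-c-eq/p>-q$.

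The sum of the weight spaces in $\Sigma$ is thus a module for $(\SL_2)_r\mathbb G_m$ with all weights strictly between $-q$ and $q$. A simple module for this group is a restricted simple $\SL_2$-module tensored with a character $qt$, $t\in\Z$ (\cite{Jan}, II.9.6). Its weights are symmetric about $qt$. So only $t=0$ occurs, and $\Sigma$ is stable under $s_\delta$. We have seen that the half of $\Sigma$ where $\pair{\eta}{\delta}\geq0$ lies in $\Pi(\lambda)$. Hence so does all of $\Sigma$.
\end{proof}

Condition (ii) holds trivially when $e$ is the largest multiplicity of a bond, and with $e=1$ when $\delta$ is long. It also holds with $e=1$ for $\delta=\alpha_1$ in type $C_3$. There the only root to be omitted is $2\epsilon_1$. For $\gamma_\pm=\epsilon_1\pm\epsilon_3$ we have
$$
f_{\gamma_+}^{(i)}f_{\gamma_-}^{(i)}=\sum_{j=0}^i(\pm2)^jf_{\gamma_-}^{(i-j)}f_{2\epsilon_1}^{(j)}f_{\gamma_+}^{(i-j)} .
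$$
As $p\neq2$, this expresses $f_{2\epsilon_1}^{(i)}$ inductively through the remaining generators.

In one family we need a bound which grows with the rank.

\begin{lem}\label{incidence}
Let $S$ be of type $A_l$, $l\geq3$, and let $J=\{\alpha_1,\alpha_l\}$. If $a+b<(l-1)(q-q/p)$, then $a\omega_1+b\omega_l$ is tame.
\end{lem}

\begin{proof}
We use the following result of Achinger (\cite{Ach}, Theorem 2 for $p>2$ and Theorem 3 for $p=2$). On a smooth quadric $Q$ of dimension $2l$, the bundle $F_*\OO(m)$ is a direct sum of line bundles and of twists $\cS_\pm(t)$ of the spinor bundles. A summand $\cS_\pm(t)$ can occur only if $m-tq\geq(l-1)(q-q/p)$. Here $\cS_\pm$ are normalized so that they are subbundles of trivial bundles.

For $m=a+b$ only twists with $t<0$ occur, and these have no sections on a linear subspace $\Lambda\subseteq Q$ of positive dimension. Sections of line bundles on $\Lambda$ extend to $Q$. Since $\HH^0(\Lambda^{[q]},\OO(m))=\HH^0(\Lambda,F_*\OO(m)|_\Lambda)$, every section of $\OO(m)$ on $\Lambda^{[q]}$ extends to $Q$.

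Now $Y\subseteq\PP^l\times\PP^l$ is the divisor $\sum x_iy_i=0$. Let $Q\subseteq\PP^{2l+1}$ have the same equation. The open set $Q^\circ$ where $x\neq0$ and $y\neq0$ is a $\mathbb G_m$-bundle over $Y$. The preimage of $W_0=\PP^1\times\PP^1$ is the complement of two lines in a linear subspace $\Lambda\cong\PP^3$ of $Q$. A section of $\OO(a,b)$ on $W_0^{[q]}$ pulls back to a section of $\OO(a+b)$ on $\Lambda^{[q]}\cap Q^\circ$. This extends to $\Lambda^{[q]}$, and then to a form on $Q$. The component of bidegree $(a,b)$ of that form extends the original section to $Y$.
\end{proof}

\subsection{The basic triples}

In the following table nodes are given by their numbers. In row 1 we have $l\geq3$ and $1<j<l$. In row 2 we have $l\geq2$. In row 3 we have $l\geq3$, where $D_3$ is $A_3$ with $\alpha_1$ in the middle.

{\footnotesize
$$
\begin{array}{c|ccc|cc|ccc|cc}
&K&J&\beta&\kappa_J&\hgt_\beta\kappa&\lambda&t&d(\lambda)&c&e\\ \hline
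1&A_l&1,l&j&(l-j)\omega_1+(j-1)\omega_l&l&\kappa_J&1&l-1&&\\
2&B_l&1&l&(l-1)\omega_1&2l-1&\omega_1&l-1&2&2&2\\
3&D_l&1&l&(l-2)\omega_1&l-1&\omega_1&l-2&1&1&1\\
4&B_3&3&1&2\omega_3&3&\omega_3&2&1&1&1\\
5&F_4&4&1&5\omega_4&11&\omega_4&5&2&2&2\\
6&G_2&2&1&\omega_2&9&\omega_2&1&6&3&3\\
7&B_3&2&1&\omega_2&4&\omega_2&1&2&2&2\\
8&C_3&2&1&\omega_2&5&\omega_2&1&2&2&2\\
9&C_3&2&3&2\omega_2&5&\omega_2&2&2&2&2\\
10&B_3&2,3&1&\omega_2&4&\omega_2+\omega_3&1&3&3&1\\
11&C_3&2,3&1&\omega_2&5&\omega_2+\omega_3&1&4&4&1\\
12&B_3&1,3&2&\omega_1+2\omega_3&7&\kappa_J&1&6&3&1\\ \hline
13&A_3,\,C_3&1,2&3&&&\omega_1+\omega_2&&&2&1\\
14&G_2&1&2&&&&&&&
\end{array}
$$}

\begin{prop}\label{basic}
All triples in the table are deficient. They are obstructed if $q\geq4$, provided that $q\neq5$ in rows 6 and 11.
\end{prop}

\begin{proof}
\emph{Rows 1--12.} Adding up the roots gives the following values of $\kappa$, in Bourbaki's coordinates for the classical types:
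$$
\begin{array}{ll@{\qquad}ll}
1:&(l+1-j,1^{j-1},(-1)^{l-j},-j)&6:&9\alpha_1+5\alpha_2\\
2:&(l,1,\dots,1)&7,10:&(4,1,0)\\
3:&(l-1,1,\dots,1)&8,11:&(5,1,0)\\
4:&(3,1,1)&9:&(4,4,2)\\
5:&11\alpha_1+19\alpha_2+27\alpha_3+16\alpha_4&12:&(4,3,1)
\end{array}
$$
(exponents denote repetition). These give the columns $\kappa_J$ and $\hgt_\beta\kappa$. In each row $L(\lambda)$ is ample, $t\lambda-\kappa_J$ is dominant, and $t\,d(\lambda)<\hgt_\beta\kappa$. By Lemma \ref{outer}, $L((q-1)t\lambda)$ has an outer section.

It remains to see that $\lambda$ is tame under the stated conditions on $q$. In row 1 this is Lemma \ref{incidence}, since $a+b=l-1$ and $q-q/p\geq2$. In the other rows we apply Lemma \ref{tame} with the listed $c$ and $e$. We always have $\pair{\lambda}{\gamma}\leq3$ for the roots of $G(J)$. The inequality $c+eq/p<q$ holds in row 3 for $q\geq4$. In rows 2 and 4--12 the prime $p$ is odd, so $q\geq5$. This suffices for $(c,e)=(1,1),(2,2),(3,1)$. For $(c,e)=(4,1)$ it suffices that $q\geq7$, and likewise for $(c,e)=(3,3)$, where $p\geq5$.

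\emph{Row 13.} Here $Y$ consists of the flags $\langle u\rangle\subset\langle u,v\rangle$ in $k^4$, or of the isotropic ones in $k^6$. Order the weight basis so that $B$ is upper triangular. Then $W=W_0$ consists of the flags in the span of the first three basis vectors. On $W^{[q]}$ we have $u_4^q=v_4^q=0$. If we normalize $u_1=v_2=1$ and $v_1=0$ near $o$, then $u_4,v_4$ are part of a regular system of parameters at $o$.

For $0\leq i<q$, the monomial $u_4^{q-1}v_4^i$ is invariant on $W^{[q]}$ under adding a multiple of $u$ to $v$. It is therefore a nonzero section of $L((q-1-i)\omega_1+i\omega_2)$. Its weight has coefficient $q-1+i$ at the weight of the fourth basis vector. On $\Pi(a\omega_1+b\omega_2)$ this coefficient is at most $a+b$. (In type $A_3$ we use weights of $\operatorname{GL}_4$.) Taking $i=q-1$ gives an outer section for every $q$. For $q\geq4$ and $m=\lfloor q/2\rfloor$, the section
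$$
u_1^{2m-q+1}u_4^{q-1}v_4^m
$$
of $L(m\lambda)$ is outer, because $q-1+m>2m$.

In type $C_3$, $\lambda$ is tame by Lemma \ref{tame}. In type $A_3$ we argue directly. The linearly dependent pairs have codimension two in the scheme of all pairs $(u,v)$ with $u_4^q=v_4^q=0$. So a section of $L(\lambda)$ on $W^{[q]}$ is a polynomial of bidegree $(2,1)$ in $(u,v)$ which is invariant modulo $(u_4^q,v_4^q)$. For $q\geq4$ this ideal contains no cubic. Hence the polynomial is invariant, and the section extends to $Y$.

\emph{Row 14.} Here $Y$ is the quadric of dimension five and $W=W_0$ is a line. In row 2 with $l=3$ we have the same quadric, and a line $W_0$ inside a plane $W$. All lines on the quadric are conjugate under its automorphism group. So it suffices to restrict the section found in row 2 to the neighborhood of the line.
\end{proof}

\subsection{Enlarging the diagram}

\begin{lem}\label{enlarge}
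Let $(K,J,\beta)$ be a triple and let $K'$ be connected, with $J\subseteq K'\subseteq K$. Let $\beta'$ be the node of $K'$ nearest to $\beta$, and suppose that $\beta'\notin J$. If $(K',J,\beta')$ is deficient, respectively obstructed, then so is $(K,J,\beta)$.
\end{lem}

\begin{proof}
Assume $K=S$, and let $Y'\supseteq W'\supseteq W_0$ belong to the smaller triple. Let $\beta'=\beta_0,\beta_1,\dots,\beta_i=\beta$ be the path from $\beta'$ to $\beta$. Represent $w=s_{\beta_i}\cdots s_{\beta_1}$ in the group $G(\{\beta_1,\dots,\beta_i\})$. This group lies in the Levi subgroup of $P_J$ and centralizes $G(K'\setminus\beta')$. So $w$ preserves the big cell of $Y$, and fixes $W'$ and $W_0$ pointwise. The root $w\beta'$ involves $\beta$. Thus a root $\gamma$ of $G(K')$ involves $\beta'$ if and only if $w\gamma$ involves $\beta$. Put $\tilde W=w^{-1}W\supseteq W'$.

Let $Q^-$ be the parabolic subgroup containing the opposite Borel subgroup whose Levi subgroup has simple roots $K'$. Its orbit $Y^\circ=Q^-\cdot o$ is open in $Y$. The projection of $Q^-$ onto its Levi subgroup induces a retraction $\rho:Y^\circ\to Y'$ with $\rho^*L(\mu)=L(\mu)|_{Y^\circ}$.

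On the big cell, $\rho$ is the homomorphism which kills the $U_{-\gamma}$ not contained in $G(K')$. There $\tilde W$ is the subgroup spanned by those $U_{-\gamma}$ for which $w\gamma$ does not involve $\beta$. Hence $\rho$ maps $\tilde W\cap Y^\circ$ into $W'$. Consequently it maps $\tilde W^{[q]}\cap Y^\circ$ into the Frobenius neighborhood of $W'$ in $Y'$.

The complement of the big cell in the flag variety $\tilde W$ is a union of irreducible divisors indexed by $\alpha\in J$. The divisor indexed by $\alpha$ contains the point $s_\alpha o\in W_0\subseteq Y^\circ$. So $\tilde W\setminus Y^\circ$ has codimension at least two in $\tilde W$.

Let $\sigma'$ be a section showing that the smaller triple is deficient or obstructed. Then $\rho^*\sigma'$ extends to a section $\sigma$ on $\tilde W^{[q]}$, and $\sigma$ restricts to $\sigma'$. Suppose that $\sigma|_{W_0^{[q]}}$ extended to $Y$, respectively were a sum of products of sections of $L(\lambda)$. Restricting to $Y'$, we would get the same for $\sigma'$, which is false. Translating $\sigma$ by $w$ completes the proof.
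\end{proof}

\section{Normal generation}\label{main}

We consider the following condition on $p$ and the labels. It is empty for $p\geq7$.

\begin{itemize}
\item[$(*)$] If two labels on the same connected component of $S$ differ by exactly one, then $p\geq5$. If moreover the component has type $C_l$ ($l\geq3$), $F_4$ or $G_2$, then $p\geq7$.
\end{itemize}

In \S\S\ref{fibers}--\ref{roots} we assume that $S$ is connected, that the smallest label is $0$, and that some label is positive and finite. We let $r$ be the smallest positive label and fix a node $\beta$ with $n_\beta=r$. Put $X=X(n)$, $q=p^r$ and $S_0=n^{-1}(0)$.

\subsection{Restriction to a fiber}\label{fibers}

\begin{lem}\label{fiber}
Let $\emptyset\neq J\subseteq S_0$. Let $K$ be the connected component of $\beta$ in $J\cup(S\setminus S_0)$, and suppose that $J\subseteq K$. If $(K,J,\beta)$ is deficient, then $X$ does not satisfy {\rm(b)}. If it is obstructed, then $X$ does not satisfy {\rm(a)}.
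\end{lem}

\begin{proof}
Let $H=\bigcap_{\alpha\notin J}G_{n_\alpha}P(\alpha)$, so that $\tilde P(n)=H\cap P_J$. The fiber over $o$ of $\pi:X\to G/H$ is identified with the orbit $Z=H\cdot o\subseteq G/P_J$. We claim that
\begin{equation}\label{sandwich}
W_0^{[q]}\subseteq Z\subseteq W^{[q]} .
\end{equation}
The group $H$ contains $G(J)$. It also contains $G(K)_r$, since the labels on $K\setminus J$ are at least $r$. This gives the first inclusion. Let $\partial K$ be the set of nodes outside $K$ adjacent to $K$. These have label $0$, so $H\subseteq P_{\partial K}$ and $F(H)\subseteq P_{\partial K}\cap P(\beta)$. The orbits of $o$ under these two parabolic subgroups are $Y$ and $W$. Hence $Z\subseteq Y\cap F^{-1}(W)=W^{[q]}$.

Let $A$ be ample on $G/H$ and let $\mu\in\sum_{\alpha\in J}\N\omega_\alpha$. The map $\pi$ becomes a product over the flat cover $G\to G/H$. So $\pi_*L(\mu)$ is a vector bundle with fiber $\HH^0(Z,L(\mu))$. Therefore the restriction map
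\begin{equation}\label{lift}
\HH^0(X,L(\mu)\otimes\pi^*A^t)\to\HH^0(Z,L(\mu))
\end{equation}
is onto for all large $t$.

Suppose that (b) holds. By \S\ref{bundles}, the sections of $L(\mu)$ on $X$ come from $G/P_J$. The sections of $\pi^*A^t$ come from $G/H$, and so are constant on $Z$. By \eqref{lift}, every section of $L(\mu)$ on $Z$ extends to $G/P_J$. By \eqref{sandwich}, the triple is not deficient.

Suppose that (a) holds. Let $L(\lambda)$ be ample on $Y$ and let $m\geq1$. For large $t$, the bundle $L=L(\lambda)\otimes\pi^*A^t$ is ample and $\HH^0(X,L^m)\to\HH^0(Z,L(m\lambda))$ is onto. So every section of $L(m\lambda)$ on $Z$ is a sum of products of sections of $L(\lambda)$ on $Z$. By \eqref{sandwich}, the triple is not obstructed.
\end{proof}

\subsection{The nodes of smallest label}

\begin{prop}\label{smallest}
Suppose that $X$ satisfies {\rm(b)}, or that $(*)$ holds and $X$ satisfies {\rm(a)}. Then $S_0$ consists of a single node $\alpha$, and $(S,\alpha)$ is linear.
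\end{prop}

\begin{proof}
Call a triple \emph{bad} if it is deficient and, in case $(*)$ holds, obstructed. By Proposition \ref{basic}, every triple from the table which occurs in $S$ is bad. Assuming that the conclusion fails, we find a bad triple of the kind considered in Lemma \ref{fiber}.

Let $D$ be the component of $\beta$ in $S\setminus S_0$. For $\alpha\in S_0$ adjacent to $D$, let $K_\alpha$ be the component of $\beta$ in $\{\alpha\}\cup(S\setminus S_0)$. In a linear pair $(K,\alpha)$, the diagram is a chain starting at $\alpha$ along which the root length never decreases.

\emph{Case 1: some $(K_\alpha,\alpha)$ is not linear.} We show that $(K_\alpha,\{\alpha\},\beta)$ is bad. Note that $\alpha$ is an end node of $D\cup\{\alpha\}$.

Suppose first that $(D\cup\{\alpha\},\alpha)$ is not linear. By the classification of Dynkin diagrams, it contains a connected subdiagram $K'\ni\alpha$ such that $(K',\alpha)$ is one of
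$$
(B_l,\alpha_1),\quad(D_l,\alpha_1)\ (l\geq4),\quad(B_3,\alpha_3),\quad(F_4,\alpha_4),\quad(G_2,\alpha_1),\quad(G_2,\alpha_2).
$$
Let $\beta'\neq\alpha$ be the node of $K'$ nearest to $\beta$. Choose an end node $\beta''$ of $K'$ such that $\beta'$ lies on the path from $\alpha$ to $\beta''$. Up to a diagram automorphism, $(K',\{\alpha\},\beta'')$ is in one of the rows 2--6 or 14. Replacing $\beta''$ by $\beta'$ can only shrink $W$, and leaves $Y$ and $W_0$ unchanged. So $(K',\{\alpha\},\beta')$ is bad, and Lemma \ref{enlarge} applies.

Suppose next that $(D\cup\{\alpha\},\alpha)$ is linear. Then $\alpha$ has a neighbor $\gamma\in K_\alpha\setminus D$. Let $\beta'$ be its neighbor in $D$, and put $K'=\{\gamma,\alpha,\beta'\}$. As $\beta'$ is not shorter than $\alpha$, the triple $(K',\{\alpha\},\beta')$ is in row 3, 7, 8 or 9. Lemma \ref{enlarge} applies again.

\emph{Case 2: all $(K_\alpha,\alpha)$ are linear.} Fix $\alpha\in S_0$ adjacent to $D$. Then $K_\alpha=D\cup\{\alpha\}$. This is not all of $S$, because the conclusion is assumed to fail. So some $\gamma\in S_0\setminus\{\alpha\}$ is adjacent to $K_\alpha$. Take $J=\{\alpha,\gamma\}$ and $K$ as in Lemma \ref{fiber}. Let $\beta'$ be the neighbor of $\alpha$ in $D$, and put $K'=\{\gamma,\alpha,\beta'\}$.

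If $\gamma$ is adjacent to $\alpha$, then $(K',J,\beta')$ is in row 10, 11 or 13, since $\beta'$ is not shorter than $\alpha$. Otherwise $\gamma$ is adjacent to $D$, so $(D\cup\{\gamma\},\gamma)$ is linear as well. If $\gamma$ is adjacent to $\beta'$, then $\beta'$ is at least as long as both $\alpha$ and $\gamma$, and $(K',J,\beta')$ is in row 1 or 12. In these cases $(K,J,\beta)$ is bad by Lemma \ref{enlarge}.

There remains the case where $\alpha$ and $\gamma$ are attached to different ends of the chain $D$. In a linear pair only the last bond can be multiple, and root lengths cannot decrease along $D$ in either direction. So $K=D\cup J$ has type $A$, and $(K,J,\beta)$ is itself in row 1.
\end{proof}

\subsection{Spaces over a projective space}\label{roots}

\begin{lem}\label{root}
Suppose that $S_0=\{\alpha\}$ and that $(S,\alpha)$ is linear. Let $n'$ be obtained from $n$ by raising the label of $\alpha$ to $r$, and put $X'=X(n')$. Then $X$ satisfies {\rm(b)} if and only if $X'$ does. If $X$ satisfies {\rm(a)}, then so does $X'$.
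\end{lem}

\begin{proof}
Since $G_r\subseteq\tilde P(n')$, the group $P(\alpha)$ acts transitively on $G_rP(\alpha)/\tilde P(n')$, with stabilizer $\tilde P(n)$. So the square
$$
\begin{CD}
X@>f>>X'\\
@VVV@VVV\\
G/P(\alpha)@>>>G/G_rP(\alpha)
\end{CD}
$$
is cartesian. The lower map is $F:\PP^N\to\PP^N$, given by $y_i=x_i^q$. The polynomial ring $k[x]$ is free over $k[y]$ on the monomials $x^I$ with $I\in\{0,\dots,q-1\}^{N+1}$. By base change and the projection formula,
\begin{equation}\label{free}
C(X)=\bigoplus_Ix^I\,C(X').
\end{equation}
For $\gamma\neq\alpha$, the components of degree $p^{n_\gamma}\omega_\gamma$ of the two rings agree. Let $C'\subseteq C(X')$ be generated by these components and the $y_i$. The subring of $C(X)$ generated by the same components and the $x_i$ is $\bigoplus_Ix^IC'$. It equals $C(X)$ if and only if $C'=C(X')$. This is the assertion about (b).

Suppose that $X$ satisfies (a), and let $L$ be ample on $X'$. Write $L(-i)$ for its twist by the pullback of $\OO_{\PP^N}(-i)$. The sections of the ample bundle $f^*L$ are spanned by the elements $x^Is$ with $|I|=qi$ and $s\in\HH^0(X',L(-i))$. A product of $m$ such elements $x^{I_j}s_j$ lies in a single summand of \eqref{free}. If that summand is $C(X')$, then the product is $y^{I'}s_1\cdots s_m$ with $|I'|=i_1+\dots+i_m$. Distributing the factors of $y^{I'}$ among the $s_j$, we write it as a product of $m$ sections of $L$. Since $f^*L$ is normally generated, projection onto the summand $C(X')$ shows that $L$ is normally generated.
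\end{proof}

\subsection{The classification}

\begin{thm}\label{theorem}
Let $X=X(n)$ be a projective homogeneous $G$-space. Consider the following conditions.
\begin{itemize}
\item[(a)] Every ample line bundle on $X$ is normally generated.
\item[(b)] Multiplication of sections is surjective for every pair of effective line bundles on $X$.
\item[(c)] On each connected component $K$ of $S$, either all finite labels are equal, or there is a node $\alpha$ with $(K,\alpha)$ linear such that the finite labels on $K\setminus\alpha$ are equal and larger than $n_\alpha$.
\end{itemize}
Then {\rm(b)} and {\rm(c)} are equivalent, and they imply {\rm(a)}. If $(*)$ holds, in particular if $p\geq7$, all three conditions are equivalent.
\end{thm}

\begin{proof}
We may assume that $S$ is connected. If all finite labels are equal, then $X$ is a flag variety and the three conditions hold. Otherwise we subtract a constant so that the smallest label is $0$.

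If (c) holds, the space $X'$ of Lemma \ref{root} is a flag variety. Hence $X$ satisfies (b), and therefore (a).

Conversely, suppose that $X$ satisfies (b), or that $(*)$ holds and $X$ satisfies (a). By Proposition \ref{smallest}, there is a single node $\alpha$ with label $0$, and $(S,\alpha)$ is linear. By Lemma \ref{root}, the space $X'=X(n')$ satisfies the same hypothesis as $X$; note that $(*)$ passes from $n$ to $n'$. The smallest label of $n'$ occurs at both $\alpha$ and $\beta$. So Proposition \ref{smallest}, applied to $n'-r$, shows that $n'$ has no other finite label. This is (c).
\end{proof}

For $p\geq5$, the labels $(0,r)$ in type $B_2$ give fourfolds on which (a) fails. This is the least possible dimension: a simple factor with two finite labels has dimension at least four unless it is of type $A_2$, where (c) always holds.

The next step after normal generation can be taken only on flag varieties.

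\begin{cor}
Assume $(*)$. The following are equivalent: every ample line bundle on $X$ is normally generated and embeds $X$ as a scheme theoretic intersection of quadrics; $X$ is a flag variety.
\end{cor}

\begin{proof}
Flag varieties have this property by \cite{RR} and \cite{Ram}. Conversely, suppose that $X$ has it. Each factor of $X$ is a linear section of a Segre embedding of $X$, so we may assume $S$ connected. If $X$ is not a flag variety, it is of the second kind in (c), and we may assume $n_\alpha=0$.

Then $X\subseteq\PP^N\times G/H$, with $H$ as in Lemma \ref{fiber} for $J=\{\alpha\}$. Let $A$ be ample on $G/H$. By (b), the embedding given by $\OO(1)\boxtimes A$ is induced by the Segre embedding. So the fiber $Z=X\cap(\PP^N\times o)$ is a linear section of $X$, and must be cut out by quadrics in $\PP^N$. But \eqref{sandwich} shows that $Z\neq\PP^N$ and $Z\supseteq o^{[q]}$. As $q\geq4$, no nonzero quadric vanishes on $o^{[q]}$. This is a contradiction.
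\end{proof}

Finally, $(*)$ cannot be omitted in characteristics $2$ and $3$.

\begin{example}\label{small}
Let $G=\SL_4$, $p\leq3$ and $X=X(0,0,1)$. Then (c) fails, but we claim that (a) holds. Let $Y$ be the variety of flags $V_1\subset V_2\subset k^4$. The ideal of $X$ in $Y\times\PP^3$ is resolved by the pullback of \eqref{koszul}, with $q=p$. On $Y$, the bundle $F^*\cS$ is an extension of $L(p\omega_1-p\omega_2)$ by $L(-p\omega_1)$.

Let $\mu=a_1\omega_1+a_2\omega_2$ with $a_1,a_2\geq p-1$, and let $b\geq1$. The weights
$$
\mu-p\omega_1,\qquad\mu+p\omega_1-p\omega_2,\qquad\mu-p\omega_2
$$
have all coefficients at least $-1$. So the corresponding line bundles have no higher cohomology, by Kempf's theorem and the acyclicity of a line bundle with a coefficient $-1$ (\cite{Jan}, II.4.5 and II.5.4). It follows that every section of $L(\mu)\boxtimes\OO(b)$ on $X$ extends to $Y\times\PP^3$. Since $p-1\leq2$, this applies to $L^m$ for every ample $L$ on $X$ and every $m\geq2$. Normal generation on $Y\times\PP^3$ now gives (a).
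\end{example}

\end{document}
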